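\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bm}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}_{n \times n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bp}{\mathbb{P}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[A short proof of the Horn--Loewner master theorem]{Negative
derivatives, sparse polynomials,\\ and a short proof of the\\
Horn--Loewner master theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


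\begin{abstract}
Khare's Horn--Loewner master theorem [\textit{Trans.\ Amer.\ Math.\
Soc.}\ 2022] concerns a smooth function whose entrywise action preserves
positive semidefiniteness along one segment of $n \times n$ matrices
$a \mathbf{1} + t \mathbf{u} \mathbf{u}^T$. It shows that the first $n$
nonzero derivatives of the function at $a$ are positive. The original
proof expands the derivatives of a determinant in Schur polynomials.

We prove the theorem in full (Theorem~A) from one orthogonal projection
and the theorems of Taylor and Rolle. The point (Theorem~B) is that a
negative derivative produces a polynomial which vanishes at every
coordinate of $\mathbf{u}$, and whose lower terms occur only at the
orders of the positive derivatives. This reverses a test-vector argument
given for power series by Belton--Guillot--Khare--Putinar [\textit{Adv.\
Math.}\ 2016], so that no determinant is evaluated and no matrix is
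inverted.
\end{abstract}

\maketitle

\section{Introduction and main results}

In~\cite{Khare}, Khare gathered several necessary conditions for
entrywise positivity preservation in a fixed dimension into one
pointwise statement, the Horn--Loewner master theorem. This note gives a
short and self-contained proof of that result, recalled below as
Theorem~\ref{Tmain}. All of the work is in Theorem~\ref{Tcount}, whose
proof takes two paragraphs.

\subsection{Entrywise preservers: notation and background}

Write $\bp_n$ for the cone of real symmetric positive semidefinite
$n \times n$ matrices, and $\one$ for the all-ones matrix. Given a
function $f$ and a matrix $A = (a_{il})$, put $f[A] := (f(a_{il}))$. For
$\bu \in \R^n$ and an integer $j \geq 0$, put $\bu^{\circ j} := (u_1^j,
\dots, u_n^j)^T$. Derivatives at the left endpoint of an interval are
one-sided. The value $f(a)$ counts as the derivative of order zero, and
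``zero times differentiable'' means continuous.

By theorems of Schoenberg~\cite{Schoenberg} and Rudin~\cite{Rudin}, the
functions on $(-1,1)$ that preserve positivity entrywise in every
dimension are the power series with non-negative coefficients.
Vasudeva~\cite{Vasudeva} obtained the same answer on $(0,\infty)$. In a
single dimension $n$, the basic constraint is due to Loewner and
Horn~\cite{Horn}: a smooth preserver on $(0,\infty)$ satisfies
\begin{equation}\label{Ehorn}
f, \ f', \ \dots, \ f^{(n-1)} \geq 0.
\end{equation}
Bouthat and Guillot~\cite{BG} have recently characterized the preservers
on $(0,\rho)$ in each fixed dimension. Their proof takes~\eqref{Ehorn} as
an input, and refers to~\cite{Horn,Khare} for it.

\subsection{Variants of the Horn--Loewner condition, and their proofs}

Loewner obtained~\eqref{Ehorn} by differentiating $\det f[a \one + t \bu
\bu^T]$ at $t=0$. Later work showed that at the origin, vanishing
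derivatives may be left out of the count.
Guillot--Khare--Rajaratnam \cite[Theorem~A(3)]{GKR} proved that if $f$
preserves positivity on the $n \times n$ matrices of rank at most one,
then its first $n-1$ nonzero derivatives at $0$ are positive. For power
series, Belton--Guillot--Khare--Putinar \cite[Lemma~2.4]{BGKP} obtained
the first $n$, and Khare--Tao~\cite{KT} showed that this number is sharp.

Two earlier proofs serve as our points of comparison.
\begin{enumerate}
\item The proof in~\cite{Khare} is the only one we know of the full
master theorem. It computes all derivatives of Loewner's determinant in
terms of Schur polynomials, and isolates the leading one by classifying
``admissible'' tuples of orders. This gives the sign of a product of
derivatives of $f$. The factors are then separated by perturbing $f$,
using the Schur product theorem, and inducting on the size of the matrix.

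\item The proof of \cite[Lemma~2.4]{BGKP} treats power series at $a=0$,
and is much shorter. It quotes the non-singularity of generalized
Vandermonde matrices, forms the basis dual to the vectors
$\bu^{\circ j}$ indexed by the first $n$ nonzero coefficients, and
evaluates the quadratic form of $f[t \bu \bu^T]$ on each dual vector as
$t \to 0^+$.
\end{enumerate}
The second is the closest to ours. We take from it the idea of testing
against a vector orthogonal to lower powers of $\bu$. For consecutive
powers, we believe that this idea goes back at least to~\cite{Vasudeva}.

\subsection{The main theorems}

Here is the result to be proved.

\begin{utheorem}[{Horn--Loewner master theorem,
\cite[Theorem~A]{Khare}}]\label{Tmain}
Let $f$ be a smooth real function on $[a, a+\epsilon)$, where $a \geq 0$
and $\epsilon > 0$. Let $n \geq 1$, let $\bu \in (0,1)^n$ have distinct
coordinates, and assume that
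\[
f[a \one + t \bu \bu^T] \in \bp_n \qquad \text{for } 0 \leq t < \epsilon.
\]
Given integers $0 \leq p \leq q \leq n$, put $m_r := r$ for $0 \leq r <
p$, and let $m_p < \cdots < m_{q-1}$ be the $q-p$ smallest integers $m
\geq p$ with $f^{(m)}(a) \neq 0$, which are assumed to exist. Then
$f^{(k)}(a) \geq 0$ whenever $0 \leq k \leq m_{q-1}$.
\end{utheorem}

Nothing is asserted when $q=0$. The case $p=q=n$ is~\eqref{Ehorn} at the
point $a$. The case $p=0$ says that the first $n$ nonzero derivatives at
$a$ (or all of them, if there are fewer) are positive. The statement
in~\cite{Khare} also requires $p=0$ when $a=0$; we will not need this.

We deduce Theorem~\ref{Tmain} from the following version, in which $p$,
$q$ and the $m_r$ do not appear. Its conclusion is phrased as in the
power series results of~\cite{KT} and \cite[Lemma~1.3]{Khare}.

\begin{utheorem}\label{Tcount}
Let $a \in \R$ and $\epsilon > 0$, and let $f : [a, a+\epsilon) \to \R$
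be $k$ times differentiable at $a$. Let $\bu \in (0,\infty)^n$ have
distinct coordinates, and assume that $f[a \one + t \bu \bu^T] \in \bp_n$
along some sequence $t \to 0^+$. If $f^{(k)}(a) < 0$, then
$f^{(j)}(a) > 0$ for at least $n$ orders $j < k$.
\end{utheorem}

The proof compares with its predecessors as follows.
\begin{enumerate}
\item It uses none of the steps from~\cite{Khare} listed above. It also
needs only finitely many derivatives at one point, and only a sequence of
test matrices.

\item It runs the argument of~\cite{BGKP} in the opposite direction.
There, a theorem on linear independence is needed before the test vectors
can be defined. Here there is one test vector, an orthogonal projection,
which exists with no hypothesis on $\bu$. Positivity forces it to vanish,
and it remains only to count the roots of one polynomial. No dual basis,
list of nonzero orders, or convergent series is involved.
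\end{enumerate}
The second saving is the more modest one. The argument of~\cite{BGKP}
could also be adapted to smooth functions, and the root count that we
prove is equivalent to the non-singularity that it quotes.
Remark~\ref{Rnecessary} shows that any proof of Theorem~\ref{Tmain}
yields this count as well.

\section{Theorem~\ref{Tcount}: from a negative derivative to a sparse
polynomial}

\begin{proof}[Proof of Theorem~\ref{Tcount}]
Put $c_j := f^{(j)}(a)/j!$ and $S := \{ 0 \leq j < k : c_j > 0 \}$.
Subtract from $\bu^{\circ k}$ its orthogonal projection onto the span of
$\{ \bu^{\circ j} : j \in S \}$, to obtain
\[
\bw = \bu^{\circ k} - \sum_{j \in S} b_j \bu^{\circ j}, \qquad
b_j \in \R.
\]
Thus $\bw^T \bu^{\circ j} = 0$ for $j \in S$, and $\bw^T \bu^{\circ k} =
\| \bw \|^2$. Apply Taylor's formula $f(a+x) = \sum_{j=0}^k c_j x^j +
o(x^k)$ in each matrix entry. Along the given sequence,
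\[
0 \leq \bw^T f[a \one + t \bu \bu^T] \bw
= \sum_{j=0}^k c_j t^j (\bw^T \bu^{\circ j})^2 + o(t^k)
\leq c_k t^k \| \bw \|^4 + o(t^k),
\]
because a summand with $j<k$ is zero if $j \in S$, and non-positive
otherwise. Divide by $t^k$ and let $t \to 0^+$. As $c_k < 0$, we get
$\bw = 0$. In other words, the polynomial $z^k - \sum_{j \in S} b_j z^j$,
which has at most $|S|+1$ terms, vanishes at $u_1, \dots, u_n$.

But a nonzero real polynomial vanishing at $n$ distinct positive points
has at least $n+1$ terms. This is clear for $n=0$. For $n \geq 1$, divide
by the lowest power of $z$ present; the quotient is not constant, since
it has a root. Its derivative is therefore nonzero, has exactly one term
fewer, and vanishes at $n-1$ distinct positive points by Rolle's theorem.
The claim follows by induction, and so $|S| \geq n$.
\end{proof}

The second paragraph is the classical proof of a weak form of Descartes'
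rule of signs; see \cite[Part~V, Chapter~1]{PS}.

\subsection{The determinant formula}

This subsection is not used in proving Theorem~\ref{Tmain}. The formula
that we have bypassed, \cite[Theorem~B]{Khare}, is of interest in its own
right, and we record that the same entrywise Taylor expansion gives it
too. The Cauchy--Binet step below appears for polynomials
in~\cite{BGKP,KT}, and for formal power series in
\cite[Section~2]{Khare}. We add only that the Taylor remainder does no
harm.

For integers $0 \leq m_0 < \cdots < m_{n-1}$, write
\[
D_\bm(\bu) := \det ( \bu^{\circ m_0} \ | \ \cdots \ | \
\bu^{\circ m_{n-1}} ).
\]
In the notation of~\cite{Khare}, this is $V(\bu) s_\bm(\bu)$: the
Vandermonde determinant times a Schur polynomial.

\begin{prop}[{\cite[Theorem~B]{Khare}}]
Let $f$ be $M$ times differentiable at $a$, and let $\bu, \bv \in \R^n$
be such that $\Delta(t) := \det f[a \one + t \bu \bv^T]$ is defined for
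small $t \geq 0$. Then
\[
\frac{\Delta^{(M)}(0)}{M!} =
\sum_{\substack{0 \leq m_0 < \cdots < m_{n-1} \\
m_0 + \cdots + m_{n-1} = M}} D_\bm(\bu) D_\bm(\bv)
\prod_{r=0}^{n-1} \frac{f^{(m_r)}(a)}{m_r!}.
\]
\end{prop}

\begin{proof}
With $c_j$ as above, Taylor's formula and the Cauchy--Binet formula give
\begin{align*}
\Delta(t) &= \det \Big( \sum_{j=0}^M c_j t^j \, \bu^{\circ j}
(\bv^{\circ j})^T \Big) + o(t^M)\\
&= \sum_{0 \leq m_0 < \cdots < m_{n-1} \leq M} D_\bm(\bu) D_\bm(\bv)
\prod_{r=0}^{n-1} c_{m_r} t^{m_r} + o(t^M).
\end{align*}
By the product rule, $\Delta$ is $M$ times differentiable at $0$. Hence
$\Delta^{(M)}(0)/M!$ is the coefficient of $t^M$ in this expansion.
\end{proof}

\section{The master theorem~\ref{Tmain}: a remark, and the proof}

We first explain in what sense the root count cannot be avoided.

\begin{remark}\label{Rnecessary}
Theorem~\ref{Tmain} itself implies that a nonzero real polynomial with at
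most $n$ terms cannot have $n$ distinct positive roots. Indeed, given
such a polynomial, rescale the variable so that these roots $u_1, \dots,
u_n$ lie in $(0,1)$, and divide by the leading coefficient. Then
$\bu^{\circ k} = \sum_{j \in S} b_j \bu^{\circ j}$ for some $k$ and some
$S \subset \{ 0, \dots, k-1 \}$ with $|S| < n$. Put $C := \sum_{j \in S}
b_j^2$. By the Cauchy--Schwarz inequality,
\[
t^k (\by^T \bu^{\circ k})^2 \leq C \sum_{j \in S} t^j
(\by^T \bu^{\circ j})^2, \qquad \by \in \R^n, \ 0 \leq t < 1.
\]
So $f(x) := C \sum_{j \in S} x^j - x^k$ satisfies $f[t \bu \bu^T] \in
\bp_n$ for $0 \leq t < 1$. However, $f$ has at most $n$ nonzero
derivatives at $0$, and one of them is negative. This contradicts
Theorem~\ref{Tmain} with $a = p = 0$. (A related link between positivity
preservers and generalized Vandermonde matrices is noted in the
introduction to~\cite{KT}.)
\end{remark}

\subsection{Deduction of Theorem~\ref{Tmain}}

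\begin{proof}[Proof of Theorem~\ref{Tmain}]
Every order $j \leq m_{q-1}$ with $f^{(j)}(a) \neq 0$ is among $m_0,
\dots, m_{q-1}$, so there are at most $q \leq n$ such orders. If
$f^{(k)}(a) < 0$ for some $k \leq m_{q-1}$, then $k$ and the $n$ smaller
orders supplied by Theorem~\ref{Tcount} would make $n+1$ of them.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BGKP}
A.~Belton, D.~Guillot, A.~Khare, and M.~Putinar,
\textit{Matrix positivity preservers in fixed dimension.~I},
Adv.\ Math.\ \textbf{298} (2016), 325--368.

\bibitem{BG}
L.~Bouthat and D.~Guillot,
\textit{A finite-order characterization of entrywise positivity
preservers}, preprint (2026), arXiv:2608.15904.

\bibitem{GKR}
D.~Guillot, A.~Khare, and B.~Rajaratnam,
\textit{Preserving positivity for rank-constrained matrices},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{369} (2017), 6105--6145;
arXiv:1406.0042.

\bibitem{Horn}
R.~A.~Horn,
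\textit{The theory of infinitely divisible matrices and kernels},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{136} (1969), 269--286.

\bibitem{Khare}
A.~Khare,
\textit{Smooth entrywise positivity preservers, a Horn--Loewner master
theorem, and symmetric function identities},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{375} (2022), 2217--2236.

\bibitem{KT}
A.~Khare and T.~Tao,
\textit{On the sign patterns of entrywise positivity preservers in fixed
dimension}, Amer.\ J.\ Math.\ \textbf{143} (2021), 1863--1929.

\bibitem{PS}
G.~P\'olya and G.~Szeg\H{o},
\textit{Problems and theorems in analysis.~II},
Springer, 1976.

\bibitem{Rudin}
W.~Rudin,
\textit{Positive definite sequences and absolutely monotonic functions},
Duke Math.\ J.\ \textbf{26} (1959), 617--622.

\bibitem{Schoenberg}
I.~J.~Schoenberg,
\textit{Positive definite functions on spheres},
Duke Math.\ J.\ \textbf{9} (1942), 96--108.

\bibitem{Vasudeva}
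H.~L.~Vasudeva,
\textit{Positive definite matrices and absolutely monotonic functions},
Indian J.\ Pure Appl.\ Math.\ \textbf{10} (1979), 854--858.

\end{thebibliography}

\end{document}
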